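\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ass}[Th]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\let\phi\varphi
\let\epsilon\varepsilon
\allowdisplaybreaks

\title{The critical smoothness for stochastic equations\\
driven by cylindrical L\'evy processes\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve stochastic evolution equations in Banach spaces of martingale type $p$ driven by cylindrical L\'evy processes of index $\alpha\in(p,2p)$, including Gaussian and stable noise. A unique solution exists if the semigroup is analytic, the drift is Lipschitz and the diffusion coefficient is of class $C^\gamma$ with $\gamma>\alpha/p$. For differential equations driven by a one-dimensional Brownian motion the exponent drops to $\frac14+\frac3{2p}$, so that $\gamma>\frac74$ suffices in every separable Banach space. Both exponents are sharp in every UMD space and in every space of trivial type: below them uniqueness in law fails.
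\end{abstract}

\section{Introduction}

Two exponents govern a stochastic equation
\begin{equation}\label{SPDE}
\mathrm{d}X(t)=\big(AX(t)+B(X(t))\big)\ud t+G(X(t))\ud L(t),\qquad X(0)=X_0,
\end{equation}
in a Banach space $F$. One is the index $\alpha$ of the noise, whose increments over a time $t$ have size $t^{1/\alpha}$. The other is the martingale type $p$ of the space. It\^o's method for Lipschitz coefficients works when $\alpha\le p$. For Wiener noise this is the theory in spaces of martingale type $2$, see Brze\'zniak \cite{Brz}. Kosmala and Riedle \cite{KR} treat cylindrical L\'evy processes of finite $p$-variation in spaces of martingale type $p$ by means of $p$-summing operators, and they observe that their basic estimate breaks down for stable noise and, if $p<2$, for Gaussian noise. In Hilbert spaces arbitrary cylindrical L\'evy processes are now covered by the work \cite{BCJR} of Bod\'o, Cox, Jakubowski and Riedle.

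The range $\alpha>p$ contains Brownian motion in $L^p$ for $p<2$, and every noise of index $\alpha>1$ in $L^1$ or $C[0,1]$. Two methods reach into this range. For Wiener noise in UMD spaces, van Neerven, Veraar and Weis \cite{NVW} replace the Lipschitz condition by a stronger, randomised one. The pathwise theory of Lyons \cite{Lyons}, applied to L\'evy processes by Williams \cite{Williams}, needs a noise with genuine paths and coefficients of class $C^\gamma$ with $\gamma>\alpha$. It makes no use of the geometry of $F$.

In this work we determine how much smoothness of $G$ is needed when $\alpha>p$. The answer is the ratio of the two exponents. For an analytic semigroup, a Lipschitz drift and a cylindrical L\'evy process of index $\alpha<2p$, equation \eqref{SPDE} has a unique solution as soon as $G$ is of class $C^\gamma$ with
\[
\gamma>\frac{\alpha}{p},
\]
see Theorem \ref{th_main}. The exponent $1$ of It\^o's theory and the exponent $\alpha$ of the pathwise theory are the two ends of this scale. If $A=0$, the coefficients are bounded and the noise is a one-dimensional Brownian motion, less is needed: by Theorem \ref{th_scalar} it is enough that
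\[
\gamma>\frac14+\frac{3}{2p}.
\]
In particular $\gamma>7/4$ suffices without any geometric assumption, whereas the classical reduction to an ordinary differential equation by Doss \cite{Doss} and Sussmann \cite{Sussmann} uses two derivatives.

Neither exponent can be lowered. Let $F$ be any separable Banach space and let $p<\alpha$ be the supremum of its Rademacher types. For each $\gamma>1$ below the respective exponent, Theorem \ref{th_sharp} provides an equation with $A=0$ and finite-dimensional noise which has two strong solutions with different laws. Hence we obtain the exact threshold whenever Rademacher type and martingale type have the same supremum. This includes all UMD spaces, $L^1$ and $C[0,1]$. We do not decide what happens at the critical exponents, nor in the gap which remains if the two suprema differ. Since the stochastic integral requires some regularity in time, our uniqueness statements refer to solutions with this regularity; the counterexamples lie in the same classes.

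That time regularity of an integrand can make up for a lack of type is known for Wiener integrals from \cite{KNVW,NVW-cond}. The dyadic martingale argument which we use for this purpose is that of L\^e's stochastic sewing lemma in Banach spaces \cite{Le}. The increments are Radonified as in \cite{KR}, and the conditional norms in Section \ref{sec_scalar} are taken from Friz, Hocquet and L\^e \cite{FHL}. The gain in one dimension comes from applying martingale type a second time, in the space variable of Brownian local time; integration in this variable goes back to Bouleau and Yor \cite{BY}. Oscillating coefficients were used by Davie \cite{Davie} to show that the pathwise theory is sharp in finite dimensions. There the coefficient depends on the driving path. Ours is deterministic, and the instability is produced by the geometry of $F$.

Section \ref{sec_prel} fixes the class of noises, and Section \ref{sec_frac} collects facts on fractional regularity. The stochastic integral and the stochastic convolution are constructed in Section \ref{sec_int}, and equation \eqref{SPDE} is solved in Section \ref{sec_exist}. Section \ref{sec_scalar} treats one-dimensional Brownian motion. The counterexamples are in Section \ref{sec_sharp}.

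\section{Preliminaries}\label{sec_prel}

Let $E$ and $F$ be real Banach spaces with $F$ separable. The filtration $(\F_t)$ on $(\Omega,\F,P)$ satisfies the usual conditions, and measurability of vector-valued maps means strong measurability. All equations are considered on $[0,1]$, which is no restriction by scaling. We write $\norm{\xi}_m=(\E\norm{\xi}^m)^{1/m}$, and $a\lesssim b$ if $a\le Cb$ with a constant depending only on the fixed data.

For $\gamma\in(1,2]$, a map between Banach spaces is of \emph{class $C^\gamma$} if its Fr\'echet derivative is bounded and $(\gamma-1)$-H\"older continuous. It is of class $C_b^\gamma$ if it is also bounded. These classes decrease as $\gamma$ increases.

If $F$ has \emph{martingale type} $p\in[1,2]$, then all $F$-valued martingale differences satisfy
\begin{equation}\label{mtype}
\Big\lVert\sum_j d_j\Big\rVert_m\lesssim\Big(\sum_j\norm{d_j}_m^p\Big)^{1/p}
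\qquad\text{for } p\le m<\infty.
\end{equation}
This follows from \cite[Prop.\ 3.5.27]{HNVW} and Minkowski's inequality. Every Banach space has martingale type $1$. We denote by $p(F)$ the supremum of the Rademacher types of $F$. In a UMD space the two notions of type coincide, see \cite[Prop.\ 4.3.13]{HNVW}.

A \emph{cylindrical L\'evy process} in $E$ is a family of continuous linear maps $L(t)\colon E^*\to L^0(\Omega)$ such that $(L(t)x_1^*,\dots,L(t)x_n^*)_{t\ge0}$ is an $(\F_t)$-L\'evy process for any $x_1^*,\dots,x_n^*\in E^*$; see \cite{AR}.

\begin{Def}
Let $1<q\le\alpha\le2$. A cylindrical L\'evy process $L$ is of \emph{order $(q,\alpha)$} if
\[
\norm{L(t)x^*}_q\lesssim t^{1/\alpha}\norm{x^*}\qquad\text{for all } t\in[0,1],\ x^*\in E^*.
\]
\end{Def}

\begin{Exa}[Finite $\alpha$-variation]\label{ex_var}
Suppose that each $(L(t)x^*)_{t\ge0}$ has no Gaussian part and that its L\'evy measure integrates $|\cdot|^\alpha$. These are the processes of \cite{KR}, and it is shown in \cite[Sec.\ 4]{KR} that they are of order $(\alpha,\alpha)$.
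\end{Exa}

\begin{Exa}[Gaussian and stable cases]\label{ex_stable}
A cylindrical Wiener process is of order $(2,2)$. If each $(L(t)x^*)_{t\ge0}$ is symmetric $\alpha$-stable, then $L$ is of order $(q,\alpha)$ for every $q\in(1,\alpha)$, by self-similarity and the closed graph theorem.
\end{Exa}

Let $L$ be of order $(q,\alpha)$, and let $\Pi_q=\Pi_q(E,F)$ be the Banach space of $q$-summing operators with the $q$-summing norm. Schwartz's theorem, see \cite[Th.\ 1]{KR} or \cite[Sec.\ VI.5]{VTC}, states that for $u\in\Pi_q$ and a bounded operator $Y\colon E^*\to L^q(\Omega)$ there is an $F$-valued random variable $uY$ with $y^*(uY)=Y(u^*y^*)$ for all $y^*\in F^*$ and $\norm{uY}_q\le\norm{u}_{\Pi_q}\norm{Y}$. We apply this to $Y=L(t+h)-L(t)$ with $h\le1$. It defines $\Phi Y$ for simple $\F_t$-measurable $\Phi\colon\Omega\to\Pi_q$. Since $Y$ is independent of $\F_t$ and $\E[Yx^*]=h\,\E[L(1)x^*]$, we obtain for $1\le m\le q$ that
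\begin{equation}\label{increment}
\norm{\Phi Y}_m\lesssim h^{1/\alpha}\norm{\Phi}_m,\qquad
\norm{\E[\Phi Y|\F_t]}_m\lesssim h\norm{\Phi}_m.
\end{equation}
The definition and these estimates extend to $\Phi\in L^m(\Omega,\F_t;\Pi_q)$.

\section{Some results on fractional regularity}\label{sec_frac}

Let $V$ be a Banach space, $s\in(0,1)$ and $b\in[1,\infty)$. For $f\in L^b(\R;V)$ with compact support put $\Delta_hf=f-f(\cdot-h)$ and
\[
[f]_{s,b}^b=\int_\R\int_\R\frac{\norm{f(t)-f(r)}^b}{|t-r|^{1+sb}}\ud r\ud t
=\int_\R\frac{\norm{\Delta_uf}_{L^b}^b}{|u|^{1+sb}}\ud u.
\]
Then we have
\begin{equation}\label{embed}
\norm{\Delta_hf}_{L^b}\lesssim h^s[f]_{s,b},\qquad\qquad
\norm{f}_{L^a}\lesssim[f]_{s,b}\quad\text{if }\tfrac1a=\tfrac1b-s>0.
\end{equation}
For the first inequality, average $\norm{\Delta_hf}_{L^b}\le\norm{\Delta_uf}_{L^b}+\norm{\Delta_{h-u}f}_{L^b}$ over $u\in(0,h)$. The second is the fractional Sobolev inequality \cite[Th.\ 6.5]{DPV} for the scalar function $\norm{f(\cdot)}$.

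Let $N^s_m(V)$ be the space of predictable processes $f\in L^m(\R\times\Omega;V)$ which vanish outside $[0,3]$ and satisfy
\[
\tn{f}_{s,m}:=\sup_{h>0}\,(h\wedge1)^{-s}\norm{\Delta_hf}_{L^m(\R\times\Omega)}<\infty.
\]
The choice $h=3$ shows that $\norm{f}_{L^m}\le\tn{f}_{s,m}$. For $s<\sigma$ the definitions give
\begin{equation}\label{interp}
\E\,[f]_{s,m}^m\lesssim\tn{f}_{\sigma,m}^m,\qquad\qquad
\tn{f}_{s,m}\le2\norm{f}_{L^m}^{1-s/\sigma}\,\tn{f}_{\sigma,m}^{s/\sigma}.
\end{equation}

\begin{Lem}\label{lem_mult}
Let $0<s\le1/b<\sigma\wedge(1/m)$ and $R>0$. Let $\Gamma$ be a predictable process of bounded operators from $V$ into a Banach space such that, almost surely, $\sup_t\norm{\Gamma(t)}\le R$ and $\norm{\Delta_h\Gamma}_{L^b(\R)}\le Rh^s$ for all $h>0$. Then
\[
\tn{\Gamma f}_{s,m}\lesssim R\,\tn{f}_{\sigma,m}.
\]
In particular, multiplication by $\1_{[0,1]}$ is bounded from $N^\sigma_m(V)$ to $N^s_m(V)$ if $s<\sigma\wedge(1/m)$.
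\end{Lem}

\begin{proof}
Only $h\le1$ needs to be considered. Write $\Delta_h(\Gamma f)=\Gamma(\cdot-h)\Delta_hf+(\Delta_h\Gamma)f$. H\"older's inequality with $1/a=1/m-1/b$ and \eqref{embed} give, for almost every path,
\[
\norm{\Delta_h(\Gamma f)}_{L^m(\R)}\lesssim R\norm{\Delta_hf}_{L^m(\R)}+Rh^s[f]_{1/b,m}.
\]
Now take $m$-th moments and use \eqref{interp}. For the last statement choose $b=1/s$.
\end{proof}

Let $S$ be an analytic $C_0$-semigroup on $F$, so that $\norm{S'(t)}\lesssim1/t$ on $(0,1]$. For $\lambda\ge1$ define
\[
e_\lambda(t)=e^{-(\lambda-1)t},\qquad K_\lambda(t)=e_\lambda(t)S(t)\1_{[0,1]}(t),\qquad K=K_1.
\]

\begin{Lem}\label{lem_kernel}
If $0<\rho<1/b$, then $\norm{\Delta_hK_\lambda}_{L^b(\R;\mathcal{L}(F))}\lesssim(h\wedge\lambda^{-1})^\rho$ uniformly in $h>0$ and $\lambda\ge1$.
\end{Lem}

\begin{proof}
For $h\ge1/\lambda$ use $\norm{K_\lambda}_{L^b}\lesssim\lambda^{-1/b}$. For smaller $h$ note that $\norm{K_\lambda(t)}\lesssim1$ and $\norm{K_\lambda'(t)}\lesssim1/t$ on $(0,1)$, uniformly in $\lambda$. Hence $\norm{\Delta_hK_\lambda}_{L^b}^b\lesssim h+\int_h^1(h/t)^b\ud t\lesssim h^{\rho b}$.
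\end{proof}

\section{Stochastic integral and stochastic convolution}\label{sec_int}

In this section $F$ has martingale type $p$, the process $L$ is of order $(q,\alpha)$, and
\[
p\le m\le q,\qquad \tfrac1p-\tfrac1\alpha<s<1.
\]
We regard a predictable $\Pi_q$-valued process $\Psi$ which vanishes outside $[0,1]$ as a function from $\R$ to $L^m(\Omega;\Pi_q)$, and $[\Psi]_{s,p}$ refers to this function. For $k\ge0$ define the adapted step process
\[
\Psi_k=\sum_{j=0}^{2^k-1}\1_{(j2^{-k},(j+1)2^{-k}]}\;2^k\int_{(j-1)2^{-k}}^{j2^{-k}}\Psi(r)\ud r.
\]
Its integral $I(\Psi_k)$ is the sum of the Radonified increments from \eqref{increment}.

\begin{Th}[stochastic integration]\label{th_int}
If $\Psi\in L^p(\R;L^m(\Omega;\Pi_q))$ and $[\Psi]_{s,p}<\infty$, then $I(\Psi_k)$ converges in $L^m(\Omega;F)$. The limit $\int\Psi\ud L$ satisfies
\[
\Big\lVert\int\Psi\ud L\Big\rVert_m\lesssim[\Psi]_{s,p}.
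\]
\end{Th}

\begin{proof}
Let $\Phi$ be an adapted step process on $[0,1]$ with mesh $h$ and values $\Phi_j$. Subtracting conditional means and using \eqref{mtype} and \eqref{increment}, we obtain
\[
\norm{I(\Phi)}_m\lesssim h^{1/\alpha}\Big(\sum_j\norm{\Phi_j}_m^p\Big)^{1/p}+h\sum_j\norm{\Phi_j}_m
\lesssim h^{1/\alpha-1/p}\norm{\Phi}_{L^p(\R;L^m)}.
\]
Jensen's inequality gives
\[
\norm{\Psi-\Psi_k}_{L^p(\R;L^m)}^p\le2^k\iint_{|t-r|\le2^{1-k}}\norm{\Psi(t)-\Psi(r)}_m^p\ud r\ud t
\lesssim2^{-ksp}[\Psi]_{s,p}^p.
\]
Thus $\norm{I(\Psi_{k+1})-I(\Psi_k)}_m\lesssim2^{-k(s+1/\alpha-1/p)}[\Psi]_{s,p}$. This is summable, and $\Psi_0=0$.
\end{proof}

\begin{Rem}\label{rem_local}
The integral is linear and does not depend on $p$, $m$ or $s$. It is local: on an event where $\Psi$ vanishes almost everywhere, all $I(\Psi_k)$ vanish, and so does the integral. If $E=\R^d$ and $\Psi$ is bounded and left-continuous, then $\Psi_k\to\Psi$ pointwise and boundedly. In that case $y^*(\int\Psi\ud L)$ is the classical integral of $y^*\circ\Psi$ for each $y^*\in F^*$.
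\end{Rem}

For an operator-valued kernel $k$ we write $(k\diamond\Psi)(t)=\int k(t-r)\Psi(r)\ud L(r)$. The next result shows that the convolution has almost the time regularity of the noise, however small the admissible exponent $s$ is.

\begin{Th}[stochastic convolution]\label{th_conv}
Let $\Psi\in N^s_m(\Pi_q)$ vanish outside $[0,1]$, and let $0<\sigma<1/\alpha$. Then $(K_\lambda\diamond\Psi)(t)$ exists for almost every $t$ and defines an element of $N^\sigma_m(F)$. Uniformly in $h>0$ and $\lambda\ge1$,
\begin{equation}\label{conv}
\norm{\Delta_h(K_\lambda\diamond\Psi)}_{L^m(\R\times\Omega)}\lesssim(h\wedge\lambda^{-1})^\sigma\,\tn{\Psi}_{s,m}.
\end{equation}
\end{Th}

\begin{proof}
Choose $s_0\in(1/p-1/\alpha,s)$ and $\rho<1/p$ with $\rho-s_0\ge\sigma$. For $f=k$ or $f=\Psi$ put
\[
\phi_f(r)=\int_\R\norm{f(r)-f(r-u)}^p\,|u|^{-1-s_0p}\ud u,
\]
with the norm of $\mathcal{L}(F)$ or of $L^m(\Omega;\Pi_q)$ respectively. The triangle inequality yields
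\[
[k(t-\cdot)\Psi]_{s_0,p}^p\lesssim\big(\norm{k(\cdot)}^p*\phi_\Psi\big)(t)+\big(\phi_k*\norm{\Psi(\cdot)}_m^p\big)(t).
\]
By Minkowski's inequality,
\[
\norm{\phi_\Psi}_{L^{m/p}}\le\int_\R\norm{\Delta_u\Psi}_{L^m(\R\times\Omega)}^p|u|^{-1-s_0p}\ud u\lesssim\tn{\Psi}_{s,m}^p.
\]
Theorem \ref{th_int} and Young's inequality in $L^{m/p}(\R)$ now show that $k\diamond\Psi$ exists almost everywhere and that
\[
\norm{k\diamond\Psi}_{L^m(\R\times\Omega)}\lesssim\big(\norm{k}_{L^p}+[k]_{s_0,p}\big)\tn{\Psi}_{s,m},
\]
provided the right-hand side is finite. By Lemma \ref{lem_kernel} this applies to $k=K_\lambda$. For $k=\Delta_hK_\lambda$ and $\delta=h\wedge\lambda^{-1}$ the same lemma gives $\norm{k}_{L^p}\lesssim\delta^\rho$ and $\norm{\Delta_uk}_{L^p}\lesssim(|u|\wedge\delta)^\rho$. Hence $[k]_{s_0,p}\lesssim\delta^{\rho-s_0}$, which proves \eqref{conv}.

The map $t\mapsto(K_\lambda\diamond\Psi)(t)\in L^m(\Omega;F)$ is measurable as a limit of measurable maps. It vanishes outside $[0,2]$ and is adapted because the filtration is right-continuous. Its averages over $[t-1/n,t]$ are predictable and converge to it in $L^m(\R\times\Omega)$, so it has a predictable representative.
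\end{proof}

Young's inequality and Lemma \ref{lem_kernel} with $b=1$ give the corresponding bound for the ordinary convolution:
\begin{equation}\label{detconv}
\norm{\Delta_h(K_\lambda*f)}_{L^m}\lesssim(h\wedge\lambda^{-1})^\sigma\norm{f}_{L^m}.
\end{equation}

\section{Existence and uniqueness of solution}\label{sec_exist}

\begin{Ass}\label{ass}
Let $1\le p<q\le\alpha\le2$ satisfy $pq>\alpha(\alpha-p)$. We assume:
\begin{enumerate}
\item[(A1)] $F$ has martingale type $p$, the operator $A$ generates an analytic $C_0$-semigroup $S$ on $F$, and $L$ is of order $(q,\alpha)$;
\item[(A2)] $B\colon F\to F$ is Lipschitz and $G\colon F\to\Pi_q(E,F)$ is of class $C^\gamma$ for some $\gamma>\alpha/p$;
\item[(A3)] $X_0\in L^q(\Omega,\F_0;F)$.
\end{enumerate}
\end{Ass}

The inequality $pq>\alpha(\alpha-p)$ implies $\alpha<2p$, that is $1/p-1/\alpha<1/\alpha$. Conversely, if $p<\alpha<2p$, it holds for $q=\alpha$ and for all $q$ close to $\alpha$. Thus it is no further restriction in Examples \ref{ex_var} and \ref{ex_stable}.

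\begin{Def}\label{def_mild}
A \emph{mild solution} of \eqref{SPDE} is a process $X$ on $[0,1]$ whose extension by zero belongs to $N^\sigma_q(F)$ for every $\sigma<1/\alpha$, and which satisfies, $\mathrm{d}t\otimes P$-almost everywhere,
\[
X(t)=S(t)X_0+\int_0^tS(t-r)B(X(r))\ud r+\int_0^tS(t-r)G(X(r))\ud L(r).
\]
Solutions which agree $\mathrm{d}t\otimes P$-almost everywhere are identified.
\end{Def}

\begin{Th}\label{th_main}
Under Assumption \ref{ass} there exists a unique mild solution of \eqref{SPDE}.
\end{Th}

\begin{proof}
Since $\alpha/p<1+q/\alpha$, we may decrease $\gamma$ so that $\alpha/p<\gamma<1+q/\alpha$. Put $b=q/(\gamma-1)$. Then $1/b<1/\alpha$ and $(\gamma-1)/\alpha>1/p-1/\alpha$. We can therefore choose $\sigma$ and $\sigma'$ with
\[
\tfrac1b<\sigma<\sigma'<\tfrac1\alpha,\qquad s:=\sigma(\gamma-1)>\tfrac1p-\tfrac1\alpha,
\]
where $\sigma'$ may be arbitrarily close to $1/\alpha$. Note that $sb=\sigma q<1$. For $Y\in N^\sigma_q(F)$ define
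\[
\Lambda(Y)=KX_0+K*\big(\1_{[0,1]}B(Y)\big)+K\diamond\big(\1_{[0,1]}G(Y)\big).
\]

\emph{Step 1: growth.} For each $\lambda\ge1$ an equivalent norm on $N^\sigma_q(F)$ is given by
\[
\norm{Y}_{(\lambda)}=\sup_{h>0}\,(h\wedge\lambda^{-1})^{-\sigma}\norm{\Delta_h(e_\lambda Y)}_{L^q},
\]
and $\norm{e_\lambda Y}_{L^q}\le\lambda^{-\sigma}\norm{Y}_{(\lambda)}$. As $G_0=G-G(0)$ is Lipschitz and vanishes at $0$, we have
\[
\norm{\Delta_h(e_\lambda G_0(Y))(t)}\lesssim\norm{\Delta_h(e_\lambda Y)(t)}+(\lambda h\wedge1)\norm{(e_\lambda Y)(t-h)}.
\]
Thus $\tn{e_\lambda G_0(Y)}_{\sigma,q}\lesssim\norm{Y}_{(\lambda)}$ uniformly in $\lambda$. We now use $e_\lambda\cdot(K\diamond\Psi)=K_\lambda\diamond(e_\lambda\Psi)$. Lemma \ref{lem_mult}, the estimates \eqref{conv} and \eqref{detconv} with exponent $\sigma'$, and Lemma \ref{lem_kernel} for the initial value give
\begin{equation}\label{growth}
\norm{\Delta_h(e_\lambda\Lambda(Y))}_{L^q}\le(h\wedge\lambda^{-1})^{\sigma'}\big(C_\lambda+C\norm{Y}_{(\lambda)}\big),
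\end{equation}
with $C$ independent of $\lambda$. So $\Lambda$ maps bounded subsets of $N^\sigma_q(F)$ to bounded subsets of $N^{\sigma'}_q(F)$. If $C\lambda^{\sigma-\sigma'}\le1/2$, then
\begin{equation}\label{half}
\norm{\Lambda(Y)}_{(\lambda)}\le C_\lambda+\tfrac12\norm{Y}_{(\lambda)}.
\end{equation}

\emph{Step 2: stability.} Suppose that $\tn{Y_i}_{\sigma',q}\le M$ and $Y_i=\Lambda(Y_i)+z_i$ for $i=1,2$. The process
\[
H(t)=\sum_{i=1}^2\int_0^t\int_0^t\frac{\norm{Y_i(u)-Y_i(v)}^q}{|u-v|^{1+\sigma q}}\ud u\ud v
\]
is continuous and adapted, and $\E H(1)\lesssim M^q$ by \eqref{interp}. For $R\ge1$ let $\tau=\inf\{t:H(t)\ge R\}\wedge1$, and put $D=Y_1-Y_2$. We claim that
\begin{equation}\label{stable}
P(\tau<1)\lesssim M^q/R,\qquad\qquad\norm{\1_{[0,\tau]}D}_{L^p}\le C_R\tn{z_1-z_2}_{\sigma,p}.
\end{equation}
The first bound is Markov's inequality. For the second define
\[
\Gamma=\1_{[0,\tau]}\int_0^1G'(Y_2+\theta D)\ud\theta,
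\qquad\text{so that}\qquad
\Gamma D=\1_{[0,\tau]}\big(G(Y_1)-G(Y_2)\big).
\]
The process $\Gamma$ is bounded. Since $(\gamma-1)b=q$ and $sb=\sigma q<1$, the H\"older continuity of $G'$ gives
\[
[\Gamma]_{s,b}^b\lesssim H(\tau)+\int_0^\tau\int_{\R\setminus[0,\tau]}|u-v|^{-1-\sigma q}\ud u\ud v\lesssim R.
\]
By \eqref{embed} and Lemma \ref{lem_mult}, multiplication by $\Gamma$ is bounded from $N^\sigma_p(F)$ to $N^s_p(\Pi_q)$, with a bound depending only on $R$. Hence
\[
f=K_\lambda*\big(\1_{[0,\tau]}e_\lambda(B(Y_1)-B(Y_2))\big)+K_\lambda\diamond(\Gamma e_\lambda D)+e_\lambda(z_1-z_2)
\]
belongs to $N^\sigma_p(F)$. By locality $f=e_\lambda D$ on $[0,\tau]$. Therefore $\Gamma e_\lambda D=\Gamma f$, and the first integrand is dominated by a multiple of $\norm{f}$. From \eqref{conv} and \eqref{detconv} with exponent $\sigma'$ we get
\[
\tn{f}_{\sigma,p}\le C_R\lambda^{\sigma-\sigma'}\tn{f}_{\sigma,p}+C_\lambda\tn{z_1-z_2}_{\sigma,p}.
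\]
Choosing $\lambda$ large in dependence on $R$ proves \eqref{stable}.

\emph{Step 3: uniqueness.} If $X$ is a mild solution, then $Y=\Lambda(X)$ agrees with $X$ on $[0,1]$, and so $Y=\Lambda(Y)$. For two solutions apply \eqref{stable} with $z_1=z_2=0$ and let $R\to\infty$.

\emph{Step 4: existence.} Let $\Lambda_n(Y)=\Lambda(Y)(\cdot-1/n)$. The restriction of $\Lambda_n(Y)$ to $[0,t+1/n]$ depends only on the restriction of $Y$ to $[0,t\wedge1]$. Thus the iterates of $\Lambda_n$ started at $0$ reach a fixed point $Y_n$ after finitely many steps. The delay does not increase $\norm{\cdot}_{(\lambda)}$, so by \eqref{half} and \eqref{growth} the sequences $(Y_n)$ and $(\Lambda(Y_n))$ are bounded in $N^{\sigma'}_q(F)$. Moreover $Y_n=\Lambda(Y_n)+z_n$, where
\[
z_n=-\Delta_{1/n}\Lambda(Y_n),\qquad\tn{z_n}_{\sigma,p}\lesssim n^{\sigma-\sigma'}.
\]
By \eqref{stable} the processes $\1_{[0,1]}Y_n$ form a Cauchy sequence in measure. Being bounded in $L^q$, they converge in $L^p$ to a process $X$. Lemma \ref{lem_mult} and Fatou's lemma show that $X\in N^\sigma_q(F)$.

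The processes $\1_{[0,1]}(G(Y_n)-G(X))$ are bounded in $N^\sigma_p(\Pi_q)$ and tend to $0$ in $L^p$. By \eqref{interp} they tend to $0$ in $N^s_p(\Pi_q)$. Theorem \ref{th_conv} and \eqref{detconv} yield $\Lambda(Y_n)\to\Lambda(X)$ in $L^p$, whence $X=\1_{[0,1]}\Lambda(X)$. Since $\sigma'$ was arbitrarily close to $1/\alpha$, Step 1 and Lemma \ref{lem_mult} give the regularity required in Definition \ref{def_mild}.
\end{proof}

\begin{Exa}
Let $A$ be the Neumann Laplacian on $F=C[0,1]$, a space of martingale type $1$ only. Let $L$ be any symmetric $\alpha$-stable cylindrical L\'evy process with $1<\alpha<2$, and let $Q\in\Pi_q(E,F)$ for some $q<\alpha$. If $g\colon\R\to\R$ is of class $C^\gamma$, so is the map defined by $G(x)e=(g\circ x)\,Qe$. The spaces $\Pi_q$ increase with $q$, and hence Theorem \ref{th_main} applies whenever $\gamma>\alpha$.
\end{Exa}

\section{One-dimensional Brownian motion}\label{sec_scalar}

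In this section $W$ is a real-valued $(\F_t)$-Brownian motion, $F$ has martingale type $p\in[1,2)$, and
\[
\kappa=\tfrac1p-\tfrac12,\qquad\text{so that}\qquad\tfrac14+\tfrac3{2p}=1+\tfrac32\kappa.
\]
We write $Y_{u,v}=Y_v-Y_u$ for increments and $\norm{\xi|\F_u}_2=\E[\norm{\xi}^2|\F_u]^{1/2}$. For bounded continuous maps $B,G\colon F\to F$ consider
\begin{equation}\label{SDE}
\mathrm{d}X_t=B(X_t)\ud t+G(X_t)\ud W_t.
\end{equation}
Theorem \ref{th_int} does not define the integral here when $p=1$. We use the following notion instead.

\begin{Def}\label{def_contr}
A \emph{controlled solution} of \eqref{SDE} is a continuous adapted process $X$ which satisfies \eqref{SDE} in It\^o's sense after application of any $y^*\in F^*$, and for which there is a constant $C$ with
\[
\norm{X_{u,v}-G(X_u)W_{u,v}\,|\,\F_u}_2\le C(v-u)\qquad\text{for all }u<v.
\]
\end{Def}

\begin{Lem}\label{lem_space}
Let $\vartheta\in(\kappa,1]$ and suppose that $\psi\colon\R\to F$ satisfies
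\[
\norm{\psi(w)}\le a(1+|w|)^2,\qquad\norm{\psi(w)-\psi(w')}\le b(1+|w|+|w'|)^2|w-w'|^\vartheta.
\]
Then there is an $F$-valued random variable $\int_0^1\psi(W)\ud W$ whose image under each $y^*\in F^*$ is the It\^o integral of $y^*\psi(W)$, and
\[
\Big\lVert\int_0^1\psi(W)\ud W\Big\rVert_2\lesssim\epsilon^{-\kappa}\big(a+\epsilon^\vartheta b\big)
\qquad\text{for all }\epsilon\in(0,1].
\]
\end{Lem}

\begin{proof}
For $n\ge1$ let $T_n$ be the hitting time of $n$, and let $\ell^x$ be the local time at level $x$ and time $T_n$. By Tanaka's formula,
\[
M(y):=\int_0^{T_n}\1_{\{W>n-y\}}\ud W=y\wedge n-\tfrac12\ell^{n-y},\qquad y\ge0.
\]
The Ray--Knight theorem \cite[Sec.\ VI.52]{RW} states that $y\mapsto\ell^{n-y}$ is a squared Bessel process started at $0$, of dimension $2$ on $[0,n]$ and of dimension $0$ afterwards. Hence $M$ is a martingale in the variable $y$, and $\norm{\ell^x}_2\lesssim n$ for $|x|\le n$. The Burkholder--Davis--Gundy inequality and the occupation formula give $\norm{M(y)-M(y')}_4\lesssim(n|y-y'|)^{1/2}$ for $y,y'\le2n$.

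Let $\chi\colon\R\to F$ be a step function on the grid $\epsilon\Z$ with $\norm{\chi(w)}\le c(1+|w|)^2$, and let $\chi_n=\chi\1_{[-n,n]}$. The integral of $\chi_n(W)$ up to $T_n$ is a sum of $O(n/\epsilon)$ increments of $M$ with coefficients in $F$. So \eqref{mtype} yields
\[
\Big\lVert\int_0^{T_n}\chi_n(W)\ud W\Big\rVert_4\lesssim cn^2(n/\epsilon)^{1/p}(n\epsilon)^{1/2}\le cn^4\epsilon^{-\kappa}.
\]
By optional stopping the same bound holds with $T_n\wedge1$ in place of $T_n$. On the event $\Omega_n=\{n-1\le\max_{[0,1]}|W|<n\}$ this last integral equals $\int_0^1\chi(W)\ud W$, which is almost surely a finite sum. H\"older's inequality gives
\[
\Big\lVert\int_0^1\chi(W)\ud W\Big\rVert_2\lesssim c\,\epsilon^{-\kappa}\sum_nn^4P(\Omega_n)^{1/4}\lesssim c\,\epsilon^{-\kappa}.
\]
Put $\psi_\delta(w)=\psi(\delta\lfloor w/\delta\rfloor)$. We apply this estimate to $\psi_\epsilon$, where $c\lesssim a$, and to $\psi_{\delta/2}-\psi_\delta$ for $\delta=2^{-j}\epsilon$, where the mesh is $\delta/2$ and $c\lesssim\delta^\vartheta b$. Since $\vartheta>\kappa$, summation over $j\ge0$ completes the proof.
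\end{proof}

The approximating sums are jointly measurable in $\psi$ and $W$. Thus the lemma applies conditionally to random $\psi$, $a$ and $b$ which are independent of $W$.

\begin{Th}\label{th_scalar}
Let $B$ be bounded and Lipschitz, and let $G$ be of class $C_b^\gamma$ with $\gamma>\frac14+\frac3{2p}$. Then for each $X_0\in L^2(\Omega,\F_0;F)$ there exists a unique controlled solution of \eqref{SDE}.
\end{Th}

\begin{proof}
We may assume $\gamma<2$. For $M\ge1$ and $T\le1$ let $\mathcal{B}$ be the set of adapted pairs $(X,X')$ on $[0,T]$ which start at $(X_0,G(X_0))$ and satisfy $\norm{X'_u}\le\sup\norm{G}$ as well as
\[
\norm{R_{u,v}|\F_u}_2\le M(v-u),\qquad\norm{X'_{u,v}|\F_u}_2\le M(v-u)^{1/2},
\]
where $R_{u,v}:=X_{u,v}-X'_uW_{u,v}$. The largest increment of $X$ over the dyadic intervals of level $n$ is $O(2^{-n/4})$ in $L^2$, so $X$ has a continuous modification.

\emph{Step 1: the integral.} By Lemma \ref{lem_space} we can define
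\[
J(u,v)=\int_u^vG(X_u+X'_uW_{u,r})\ud W_r.
\]
Let $v-u=t-v=h$ and $\widehat W_r=h^{-1/2}W_{v,v+hr}$. Then
\begin{equation}\label{deltaJ}
\delta J:=J(u,v)+J(v,t)-J(u,t)=\sqrt h\int_0^1\psi(\widehat W)\ud\widehat W,
\qquad\psi=G(z_1)-G(z_0),
\end{equation}
where
\[
z_0(w)=X_u+X'_u(W_{u,v}+\sqrt h\,w),\qquad z_1(w)=X_v+X'_v\sqrt h\,w.
\]
Note that $z_1(w)-z_0(w)=R_{u,v}+X'_{u,v}\sqrt h\,w$. Conditionally on $\F_v$, Lemma \ref{lem_space} applies with $\vartheta=1$, $a\lesssim\norm{R_{u,v}}+\sqrt h\norm{X'_{u,v}}$ and $b\lesssim\sqrt h$. The choice $\epsilon=\sqrt h$ gives
\[
\norm{\delta J|\F_u}_2\lesssim Mh^{3/2-\kappa/2}\le Mh^{5/4}.
\]
Consider the sums of $J$ over the dyadic partitions of an interval $[u,v]$. The sums of levels $n$ and $n+1$ differ by $2^n$ martingale differences of the form \eqref{deltaJ}. We multiply by the indicator of a set in $\F_u$ and apply \eqref{mtype}. As $5/4>1/p$, the sums converge in $L^2$ to a limit $I(u,v)$ with $\norm{I(u,v)-J(u,v)|\F_u}_2\lesssim M(v-u)^{5/4}$. By It\^o's isometry $y^*I(u,v)=\int_u^vy^*G(X)\ud W$; in particular $I$ is additive.

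Lemma \ref{lem_space} with $\epsilon=1$, applied to $w\mapsto G(X_u+X'_u\sqrt h\,w)-G(X_u)$, bounds $J(u,v)-G(X_u)W_{u,v}$. Altogether, with $h=v-u$,
\begin{equation}\label{remainder}
\norm{I(u,v)-G(X_u)W_{u,v}\,|\,\F_u}_2\lesssim h+Mh^{5/4}.
\end{equation}
Also $\norm{G(X_v)-G(X_u)|\F_u}_2\lesssim\sqrt h+Mh$. Hence
\[
\Lambda(X,X')=\Big(X_0+\int_0^\cdot B(X_r)\ud r+I(0,\cdot),\ G(X)\Big)
\]
maps $\mathcal{B}$ into itself for every sufficiently large $M$, if $T$ is small in dependence on $M$.

\emph{Step 2: contraction.} From now on constants may depend on $M$. Fix $\nu$ with $(\gamma-\frac32)^+<\nu<\frac{\gamma-1}2$. Given two pairs in $\mathcal{B}$, we mark the objects belonging to the second by a tilde and differences by a bar. The metric
\[
d=\sup_{u<v}\bigg(\frac{\norm{\bar R_{u,v}}_2}{(v-u)^{\gamma-1}}+\frac{\norm{\bar X'_{u,v}}_2}{(v-u)^\nu}\bigg)
\]
dominates $\norm{\bar X_u}_2$ and $\norm{\bar X'_u}_2$, and $\mathcal{B}$ is complete by Fatou's lemma. Writing $G(x_i)-G(\tilde x_i)$ as an integral of $G'$, we see that for any four points of $F$,
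\begin{equation}\label{four}
\norm{G(x_1)-G(x_0)-G(\tilde x_1)+G(\tilde x_0)}
\lesssim\norm{\bar x_1-\bar x_0}+\norm{\bar x_0}\big(\norm{x_1-x_0}+\norm{\tilde x_1-\tilde x_0}\big)^{\gamma-1}.
\end{equation}

We apply Lemma \ref{lem_space} to $\bar\psi$ with $\vartheta=\gamma-1$. By \eqref{four} with $x_i=z_i(w)$, we may take for $a$ a multiple of
\[
\norm{\bar R_{u,v}}+\sqrt h\norm{\bar X'_{u,v}}+\big(\norm{\bar X_u}+\norm{\bar X'_u}\big)(1+|W_{u,v}|)(e+\tilde e)^{\gamma-1},
\]
where $e=\norm{R_{u,v}}+\sqrt h\norm{X'_{u,v}}$. Since $\norm{e|\F_u}_2\lesssim h$ and $\nu+\frac12>\gamma-1$, conditioning on $\F_u$ and H\"older's inequality give $\norm{a}_2\lesssim dh^{\gamma-1}$. By \eqref{four} for the points $z_i(w)$ and $z_i(w')$, separately for $i=0$ and $i=1$, we may take for $b$ a multiple of
\[
h^{(\gamma-1)/2}\big(\norm{\bar X_u}+\norm{\bar X'_u}(1+|W_{u,v}|)+\norm{\bar X_v}+\norm{\bar X'_v}\big).
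\]
Thus $\norm{b}_2\lesssim dh^{(\gamma-1)/2}$. With $\epsilon=\sqrt h$ we obtain
\[
\norm{\delta\bar J}_2\lesssim dh^\mu,\qquad\mu=\gamma-\tfrac12-\tfrac\kappa2.
\]
The hypothesis $\gamma>1+\frac32\kappa$ says precisely that $\mu>1/p$. The dyadic summation of Step 1 therefore gives $\norm{\bar I(u,v)-\bar J(u,v)}_2\lesssim dh^\mu$.

Next, by \eqref{four} the difference of the two functions $w\mapsto G(X_u+X'_u\sqrt h\,w)-G(X_u)$ satisfies the assumptions of Lemma \ref{lem_space} with $\norm{a}_2+\norm{b}_2\lesssim dh^{(\gamma-1)/2}$. It follows that the remainders of the two images under $\Lambda$ differ in $L^2$ by at most a multiple of
\[
d\,(h+h^{\gamma/2}+h^\mu).
\]
All three exponents exceed $\gamma-1$. Finally, \eqref{four} and $\bar X_{u,v}=\bar X'_uW_{u,v}+\bar R_{u,v}$ show that the increment of $G(X)-G(\tilde X)$ over $[u,v]$ has $L^2$-norm $\lesssim dh^{(\gamma-1)/2}$, and this exponent exceeds $\nu$. So $\Lambda$ is a contraction for small $T$.

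\emph{Step 3: conclusion.} The fixed point is a controlled solution on $[0,T]$, and $T$ does not depend on $X_0$. Solutions on adjacent intervals can be concatenated, because $R_{u,t}=R_{u,v}+R_{v,t}+X'_{u,v}W_{v,t}$. Conversely, any two controlled solutions give fixed points $(X,G(X))$ in the same set $\mathcal{B}$ for some large $M$. They coincide on an interval whose length depends only on $M$, and hence on $[0,1]$.
\end{proof}

\section{Non-uniqueness below the critical exponents}\label{sec_sharp}

Let $A=0$, $X_0=0$ and $E=\R^d$. We consider the following noises $L=(L_1,\dots,L_d)$. To each we attach a linear map $\pi\colon\R\times\R^d\to\R^2$ and an exponent $\beta$.
\begin{enumerate}
\item[(a)] Brownian motion with $d\ge2$. Here $\alpha=2$, $\pi(t,w)=(w_1,w_2)$ and $\beta=2$.
\item[(b)] Independent standard symmetric $\alpha$-stable components with $d\ge3$ and $1<\alpha<2$, with or without their jumps of size larger than $1$. Here $\pi(t,w)=(w_2,w_3)$ and $\beta=\alpha$.
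\item[(c)] Brownian motion with $d=1$. Here $\alpha=2$, $\pi(t,w)=(t,w)$ and $\beta=3/2$.
\end{enumerate}
A \emph{strong solution} is a c\`adl\`ag process in $F$, adapted to the completed filtration of $L$, which satisfies \eqref{SPDE} in the classical sense after application of any $y^*\in F^*$.

\begin{Th}\label{th_sharp}
Let $L$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $F$ be a separable Banach space with $p:=p(F)<\alpha$. Suppose that
\[
1<\gamma<1+\beta\Big(\frac1p-\frac1\alpha\Big)=
\begin{cases}\alpha/p&\text{in cases {\rm(a)} and {\rm(b)}},\\[2pt]
\frac14+\frac3{2p}&\text{in case {\rm(c)}}.\end{cases}
\]
Then there are a bounded Lipschitz map $B\colon F\to F$ and a map $G\colon F\to\mathcal{L}(\R^d,F)$ of class $C_b^\gamma$ such that \eqref{SPDE} has two strong solutions with different laws. Both are mild solutions whenever {\rm(A1)} holds for some exponents as in Assumption \ref{ass}. In case {\rm(c)} both are controlled solutions.
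\end{Th}

The planar L\'evy process $Z(t)=\pi(t,L(t))$ spends a time of order at most $\eta^\beta$ in a square of side $\eta$, up to small corrections. We let $G$ point in a different direction of $\ell^p$ on each square. An integrand of size $\eta^\gamma$ then has an integral much larger than $\eta$. The drift reads the norm of this integral and switches on the next, coarser scale.

We identify $F$ isomorphically with $\R\times\R^d\times\R\times F_0$, where $F_0$ has finite codimension, and denote its points by $(t,w,u,y)$. Clearly $p(F_0)=p$. By the Maurey--Pisier theorem \cite{MP}, $F_0$ contains arbitrarily large finite families $(x_j)$ such that
\begin{equation}\label{lp}
\Big(\sum_j|a_j|^p\Big)^{1/p}\le\Big\lVert\sum_ja_jx_j\Big\rVert\le2\Big(\sum_j|a_j|^p\Big)^{1/p}
\qquad\text{for all scalars }a_j.
\end{equation}
Fix smooth $[0,1]$-valued functions $\chi$ on $\R$ and $\psi$ on $\R^2$. The first is supported in $(1,2)$ and equals $1$ on $[\frac54,\frac74]$. The second is supported in $(-1,1)^2$ and equals $1$ on $[-\frac12,\frac12]^2$. For a large integer $N$ and $k\ge1$ put
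\[
t_k=4^{-k},\qquad I_k=[t_k,2t_k],\qquad\eta_k=t_k^N,\qquad J_k=\Z^2\cap[-1/\eta_k,1/\eta_k]^2.
\]
Choose $(x_{k,j})_{j\in J_k}$ as in \eqref{lp} and define
\[
g_k(t,w)=\eta_k^\gamma\,\chi(t/t_k)\sum_{j\in J_k}\psi\big(\pi(t,w)/\eta_k-j\big)x_{k,j},\qquad
\xi_k(t)=\int_0^tg_k(r,L(r-))\ud L_1(r).
\]
Each $\xi_k$ is a finite-dimensional stochastic integral which varies only on $I_k$.

\begin{Lem}\label{lem_ampl}
There is $\delta\in(0,1)$ such that for every sufficiently large $N$, almost surely,
\[
\sum_k\sup_t\norm{\xi_k(t)}<\infty\qquad\text{and}\qquad
\norm{\xi_k(1)}\ge\eta_k^{1-\delta}\quad\text{for all large }k.
\]
\end{Lem}

\begin{proof}
Removing the large jumps in case (b) changes only finitely many $\xi_k$, so we keep them. Fix a small $\epsilon>0$ and let $N\ge1/\epsilon$. We write $\eta=\eta_k$, so that $t_k\ge\eta^\epsilon$, and ``eventually'' means almost surely for all large $k$. For $j\in J_k$ put
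\[
h_j(r)=\chi(r/t_k)\psi(Z(r-)/\eta-j),\qquad M_j(t)=\int_0^th_j\ud L_1,\qquad m_j=\int_0^1h_j^\alpha\ud r.
\]
At any time at most four of the $h_j$ are non-zero. We have $\E\sup_t|M_j(t)|\lesssim\E m_j^{1/\alpha}$. This follows from the Burkholder--Davis--Gundy inequality in cases (a) and (c), and from L\'evy's inequality conditionally on $Z$ in case (b). H\"older's inequality now gives
\[
\E\sup_t\norm{\xi_k(t)}\lesssim\eta^\gamma|J_k|^{1-1/\alpha}\lesssim\eta^{\gamma-1},
\]
which proves the first assertion.

For any square $Q$ of side $2\eta$ with sides parallel to the axes,
\[
\E\int_0^1\1_Q(Z(r))\ud r\lesssim\eta^\beta\log(1/\eta).
\]
Indeed, in cases (a) and (b) we have $P(Z(r)\in Q)\lesssim1\wedge\eta^2r^{-2/\alpha}$. In case (c) this probability is $\lesssim\eta r^{-1/2}$ and vanishes outside an interval of length $2\eta$. By the Markov property the $n$-th moment of the occupation time is at most $n!\,(C\eta^\beta\log(1/\eta))^n$. We take $n$ large and use a union bound over $J_k$ and the Borel--Cantelli lemma. Moreover $Z$ eventually stays in $[-1,1]^2$ during $I_k$. Thus, eventually,
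\begin{equation}\label{occ}
\max_jm_j\le\eta^{\beta-\epsilon},\qquad\sum_jm_j\ge t_k/2\ge\eta^\epsilon/2.
\end{equation}
We claim that for some $c>0$, eventually,
\begin{equation}\label{lower}
\sum_j|M_j(1)|^p\ge c\,\eta^{\beta(p/\alpha-1)+2\epsilon}.
\end{equation}

In cases (a) and (c), $m_j$ is the quadratic variation of $M_j$. The exponential martingale inequality and \eqref{occ} show that eventually $\sup_{j,t}|M_j(t)|\le\eta^{\beta/2-\epsilon}$. By It\^o's formula,
\[
\sum_jM_j(1)^2=\sum_jm_j+2\int_0^1\sum_jM_jh_j\ud L_1.
\]
The quadratic variation of the last integral is eventually $O(\eta^{\beta-2\epsilon})$. By the same inequality the integral is eventually at most $\eta^{\beta/2-2\epsilon}$ in modulus. For small $\epsilon$ we conclude that eventually $\sum_jM_j(1)^2\ge\eta^\epsilon/4$. Division by $\max_j|M_j(1)|^{2-p}$ gives \eqref{lower}.

In case (b) we condition on $Z$, which is independent of $L_1$, and assume \eqref{occ}. One of the four residue classes $J'$ of $J_k$ modulo $2\Z^2$ satisfies $\sum_{J'}m_j\ge\eta^\epsilon/8$. The functions $h_j$ with $j\in J'$ have disjoint supports. So $(M_j(1))_{j\in J'}$ has the conditional law of $(m_j^{1/\alpha}\zeta_j)_{j\in J'}$, where the $\zeta_j$ are independent copies of $L_1(1)$. The weights $a_j=m_j^{p/\alpha}$ satisfy
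\[
\sum_{J'}a_j\ge\tfrac18\eta^{\epsilon+(\beta-\epsilon)(p/\alpha-1)},\qquad
\max_{J'}a_j\le8\eta^{\beta-2\epsilon}\sum_{J'}a_j.
\]
By Chebyshev's inequality, $\sum_{J'}a_j\1_{\{|\zeta_j|\ge1\}}$ is at least half of its mean outside a set of probability $O(\eta^{\beta-2\epsilon})$. The Borel--Cantelli lemma gives \eqref{lower}.

By \eqref{lp} and \eqref{lower}, eventually $\norm{\xi_k(1)}\gtrsim\eta^{\gamma-\beta(1/p-1/\alpha)+2\epsilon}$. This exponent is smaller than $1$ for small $\epsilon$ and does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sharp}]
Take $N>2/\delta$ as in Lemma \ref{lem_ampl}. Let $\theta\colon\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Put $\rho(t)=1\wedge\operatorname{dist}(t,\bigcup_kI_k)$ and define, for $v\in\R^d$,
\begin{align*}
B(t,w,u,y)&=\big(1,\ 0,\ \rho(t)(1\wedge\norm{y}),\ 0\big),\\
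G(t,w,u,y)v&=\Big(0,\ v,\ 0,\ v_1\sum_k\theta(u/\eta_k)g_k(t,w)\Big).
\end{align*}
The map $B$ is bounded and Lipschitz. For $i=0,1,2$, the $i$-th derivative of the $k$-th summand in $G$ is $O(\eta_k^{\gamma-i})$. Since $1<\gamma<2$ and $(\eta_k)$ is geometric,
\[
\sum_k\big(\eta_k^{\gamma-1}\wedge\eta_k^{\gamma-2}h\big)\lesssim h^{\gamma-1}\qquad\text{for all }h>0.
\]
Hence $G$ is of class $C_b^\gamma$.

A process $X(t)=(t,L(t),u(t),y(t))$ solves the equation if
\begin{equation}\label{system}
u(t)=\int_0^t\rho(r)(1\wedge\norm{y(r)})\ud r,\qquad y(t)=\sum_k\theta\big(u(t_k)/\eta_k\big)\xi_k(t).
\end{equation}
Here we use that $u$ is constant on each $I_k$, and dominated convergence for real-valued stochastic integrals. One solution is $u=0$, $y=0$.

To find a second one, let $\hat y=\sum_k\xi_k$, and let $\hat u$ be obtained from $\hat y$ by the first formula in \eqref{system}. For $k\ge2$ the process $\hat y$ is constant on the two gaps $(2t_{k+1},t_k)$ and $(2t_k,t_{k-1})$ adjacent to $I_k$, and its values there differ by $\xi_k(1)$. The integrals of $\rho$ over these gaps are $t_{k+1}^2$ and $t_k^2$. By Lemma \ref{lem_ampl} and $N\delta>2$, almost surely for all large $k$,
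\[
\hat u(t_{k-1})\ge t_{k+1}^2\big(1\wedge\norm{\xi_k(1)}\big)\ge t_{k+1}^2\eta_k^{1-\delta}\ge\eta_{k-1}.
\]
Thus $\theta(\hat u(t_k)/\eta_k)=1$ for all $k\ge k_0$, where $k_0$ is random and finite. This means that $(\hat u,\hat y)$ satisfies \eqref{system} on $[0,t_{k_0}]$.

For each $n$ let $(u^n,y^n)$ equal $(\hat u,\hat y)$ on $[0,t_n]$, and let its increments after $t_n$ be prescribed by \eqref{system}. This is an explicit recursion over finitely many intervals, since $u$ is constant on each $I_k$ and $y$ is constant on each gap. The processes $(u^n,y^n)$ are adapted and c\`adl\`ag, and they do not depend on $n$ once $n\ge k_0$. Their limit is a strong solution with $u(t)>0$ for all $t>0$ almost surely. Its law differs from that of the first solution.

It remains to check the regularity. For both solutions $G(X)=G(X^\circ)$, where $X^\circ(t)=(t,L(t),u(t),0)$ and $u$ has $1$-Lipschitz paths. Under (A1), with $(q,\alpha)$ now denoting the order assumed there, $\1_{[0,1]}G(X^\circ)$ belongs to $N^\sigma_q(\Pi_q)$ for every $\sigma<1/\alpha$. By Remark \ref{rem_local}, Theorem \ref{th_conv}, \eqref{detconv} and Lemma \ref{lem_mult}, $X$ is a mild solution. In case (c) the pair consisting of $X^\circ$ and the constant $(0,1,0,0)$ satisfies the bounds used in Step 1 of the proof of Theorem \ref{th_scalar}. That step needs only the Lipschitz continuity of $G$ and martingale type $1$. So \eqref{remainder} shows that $X$ is a controlled solution.
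\end{proof}

We call $\gamma_c$ the \emph{critical exponent} for a space and a class of noises if existence and uniqueness hold, in the sense of Theorem \ref{th_main} or Theorem \ref{th_scalar}, for every $\gamma>\gamma_c$, while for every $\gamma\in(1,\gamma_c)$ uniqueness fails for some equation with noise from that class.

\begin{Cor}
Let $F$ be a separable Banach space with $p:=p(F)<2$. Suppose that $F$ has martingale type $r$ for all $r\in[1,p)$; this holds if $F$ is a UMD space or if $p=1$.
\begin{enumerate}
\item Let $\alpha\le2$ and $p<\alpha<2p$. The critical exponent is $\alpha/p$ for the processes of Example \ref{ex_var}, for symmetric $\alpha$-stable cylindrical L\'evy processes if $\alpha<2$, and for cylindrical Wiener processes if $\alpha=2$.
\item For equation \eqref{SDE} the critical exponent is $\frac14+\frac3{2p}$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Theorems \ref{th_main} and \ref{th_scalar} with a martingale type sufficiently close to $p$, and Theorem \ref{th_sharp}. For the processes of Example \ref{ex_var} use case (b) without the large jumps and with a stability index slightly smaller than $\alpha$.
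\end{proof}

\begin{Rem}
For stochastic differential equations in $L^p(0,1)$ with $1<p<2$, the critical exponent is thus $2/p$ for Brownian motion of any dimension $d\ge2$, and the strictly smaller number $\frac14+\frac3{2p}$ for $d=1$. In $\ell^1$, $L^1(0,1)$, $c_0$ and $C[0,1]$ it is $7/4$ for one-dimensional Brownian motion and $\alpha$ for the class of $\alpha$-stable noises with $1<\alpha<2$. In these four spaces the exponent of the pathwise theory cannot be improved for stable noise by any probabilistic argument.
\end{Rem}

\end{document}
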